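\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}

\DeclareFontEncoding{OT2}{}{}
\DeclareTextFontCommand{\textcyr}{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont}
\newcommand{\Be}{\textcyr{B}}
\newcommand{\Ch}{\textcyr{Ch}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ob}{ob}

\newtheorem{thm}{Theorem}[section]
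\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cohomological obstructions and the full Brauer group]
{Cohomological obstructions to weak approximation and the full Brauer group of a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/H$, where $G$ is a connected linear group over a number field and $H$ is any subgroup.
Borovoi and Schlank expressed through Galois cohomology the part of the Brauer--Manin obstruction
to weak approximation that comes from almost everywhere locally constant classes.
We do this for the whole obstruction, including its transcendental part.
One torsor under a finite solvable group of derived length at most $7$ gives the obstruction
for all finite sets of places.
For sets containing the bad places a nilpotent group suffices,
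and so does a group of multiplicative type after a central extension of $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected linear algebraic group over a number field $k$, let $H$ be an arbitrary $k$-subgroup,
and let $X=G/H$, with base point $x^0$.
As in \cite{BS}, we may and shall take $G$ \emph{quasi-trivial}:
its toric quotient $G^{\mathrm{tor}}$ is quasi-trivial and its semisimple part is simply connected.
For a finite set $S$ of places put $X(k_S)=\prod_{v\in S}X(k_v)$.
The problem of weak approximation in $S$ is to describe the closure $\overline{X(k)}$ of $X(k)$ in $X(k_S)$.

Let $X(k_S)^{\Br}$ be the image in $X(k_S)$ of the set of families in $\prod_vX(k_v)$
that are orthogonal to the unramified Brauer group $\Br_\nr X$.
It contains $\overline{X(k)}$, and a conjecture of Colliot-Th\'el\`ene predicts equality.
Equality holds if $H$ is connected \cite{Bor}. More generally it holds if the component group $\pi_0(H)$ is solvable,
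by a theorem of Demeio \cite{De1} and a reduction of Lucchini Arteche \cite{LA1}.
See \cite{BN} for some non-solvable cases.

Galois cohomology gives obstructions of a different kind.
Let $Y\to U$ be a torsor under a linear $k$-group $N$ over a dense open subset $U\subset X$.
A point $x_S\in U(k_S)$ has a class
$$[Y](x_S)\in H^1(k_S,N):=\prod_{v\in S}H^1(k_v,N).$$
Call such a class \emph{global} if it comes from $H^1(k,N)$.
If $x_S\in\overline{X(k)}$, then $[Y](x_S)$ is global.

Borovoi and Schlank compared the two kinds of obstruction when $N=H^\mult$,
the largest quotient of $H$ of multiplicative type. Put
$$\Ch^1_S(k,H^\mult)=\coker[H^1(k,H^\mult)\to H^1(k_S,H^\mult)].$$
The torsor $G\to X$ defines a map $c_S\colon X(k_S)\to\Ch^1_S(k,H^\mult)$.
Let $\Be_S(X)$ be the group of algebraic classes in $\Br X$ that vanish at $x^0$ and on $X_{k_v}$ for all $v\notin S$,
and let $\ob_S(x_S)$ be the functional $b\mapsto\sum_{v\in S}\inv_vb(x_v)$.
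Writing $A^D=\Hom(A,\QQ/\ZZ)$, their main theorem \cite[Theorems 1.1 and 1.2]{BS} provides an isomorphism
\begin{equation}\label{e:BS}
\phi\colon(\Be_S(X)/\Be_\emptyset(X))^D\xrightarrow{\ \sim\ }\Ch^1_S(k,H^\mult)
\quad\text{with}\quad\phi\circ\ob_S=-c_S.
\end{equation}

This is only a part of the Brauer--Manin obstruction.
Other algebraic classes can obstruct \cite{Dem}, and so can transcendental ones \cite{DLAN}.
Formulas for the algebraic part of $\Br_\nr X$, and for the whole group when $H$ is finite,
are given in \cite{BDH,LA2}.
Our aim is to identify the whole \emph{obstruction} with a cohomological one.
The main result does this with no hypothesis on $H$ or on $S$.

\begin{thm}\label{t:main}
Let $X=G/H$ be as above.
There exist a finite solvable $k$-group $N$ of derived length at most $7$,
a dense open subset $U\subset X$ and an $N$-torsor $Y\to U$ such that,
for every finite set of places $S$ and every $x_S\in U(k_S)$,
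$$x_S\in X(k_S)^{\Br}\quad\Longleftrightarrow\quad[Y](x_S)\text{ is global}.$$
If the equivalence is required only for the sets $S$ containing a suitable finite set,
then $N$ can in addition be taken nilpotent.
\end{thm}

Nothing is lost by passing to $U$, since $X(k_S)^{\Br}$ is a union of $G(k_S)$-orbits and every orbit meets $U(k_S)$.
Thus for solvable $\pi_0(H)$, of any derived length, the torsor $Y$ determines $\overline{X(k)}$.

The duality \eqref{e:BS} itself also extends to the whole Brauer group.
Let $X^c$ be a smooth projective compactification of $X$, and let $A_0$ denote the Chow group of zero-cycles of degree $0$.
Let $B=B(X)$ be the finite group of classes in $\Br_\nr X=\Br X^c$ that vanish at $x^0$.
Let $B_S\subset B$ consist of the classes orthogonal to $A_0(X^c_{k_v})$ for all $v\notin S$.
Then $B_S\supset\Be_S(X)$, and $B_S=B$ as soon as $S$ contains a certain finite set $\Sigma_0$.

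\begin{thm}\label{t:comm}
There is a central extension $H'$ of $H$ by a quasi-trivial torus
such that $H^1(F,H')\to H^1(F,H)$ is bijective for $F=k$ and for all $F=k_v$,
and such that the resulting maps $c'_S\colon X(k_S)\to\Ch^1_S(k,H'^{\,\mult})$
have the following properties for all finite $S$.
\begin{enumerate}
\item[(i)] There is an isomorphism $\phi'$ making the following diagram commute:
$$\xymatrix{X(k_S)\ar@{=}[d]\ar[r]^-{\ob_S}&(B_S/B_\emptyset)^D\ar[d]^{\phi'}_{\cong}\\
X(k_S)\ar[r]^-{-c'_S}&\Ch^1_S(k,H'^{\,\mult}).}$$
\item[(ii)] If $S\supset\Sigma_0$, then $X(k_S)^{\Br}$ is the zero set of $c'_S$.
\item[(iii)] There is an isomorphism
$$\coker\Big[A_0(X^c)\to\prod_{v\in S}A_0(X^c_{k_v})\Big]\xrightarrow{\ \sim\ }\Ch^1_S(k,H'^{\,\mult})$$
that takes the class of $x_S-x^0$ to $c'_S(x_S)$.
\end{enumerate}
\end{thm}

The obstruction $c_S$ of \cite{BS} is the image of $c'_S$ under $H'^{\,\mult}\to H^\mult$.
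One might hope that (ii) could be arranged for all $S$,
or that for large $S$ the group in Theorem \ref{t:main} could be taken nilpotent of class $2$.
Neither is true.

\begin{thm}\label{t:counter}
\textup{(i)} Let $S$ be a finite set of finite places of $k$, let $r\ge1$,
and let $R$ be any subset of $(\FF_2^r)^S$ containing $0$.
There exist $X=\SL_n/H$ and surjective maps $e_v\colon X(k_v)\to\FF_2^r$ for $v\in S$ such that
$$\overline{X(k)}=X(k_S)^{\Br}=\{x_S:(e_v(x_v))_{v\in S}\in R\}.$$
In particular, $X(k_S)^{\Br}$ need not be the zero set of a sum of maps from the $X(k_v)$ to an abelian group.

\textup{(ii)} For every prime $p$ there exist a finite $p$-group $H$ and a number field $k$
such that $X=\SL_n/H$ has the following property.
For all large $S$, some $\SL_n(k_S)$-orbit lies outside $X(k_S)^{\Br}$,
although $[Y](x_S)$ is global for every torsor $Y\to U$ under a finite nilpotent $k$-group of class at most $2$
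and every $x_S\in U(k_S)$ in this orbit.
\end{thm}

Closest to Theorem \ref{t:main} is the work of Bogomolov and Tschinkel \cite{BT},
who induce the unramified classes of a function field over $\overline{\FF}_p$ from finite groups of class $2$.
We take from them the idea of combining a compactness argument with the detection of valuations by Galois groups.
Our proof of Theorem \ref{t:counter}(ii) shows that over $\overline\QQ$ the unramified Brauer classes of groups of class $2$ do not suffice.
Torsors over open subsets also occur in Demeio's ramified descent \cite{De2},
where, in contrast with Theorem \ref{t:main}, a local condition is imposed at every place.

\begin{rem}
Theorem \ref{t:main} does not extend to all rationally connected varieties.
By Lemma \ref{l:real} and Theorem \ref{t:known}(a), torsors under finite solvable groups
never obstruct approximation at the real places, while Brauer classes on cubic surfaces can; see \cite{SD} for such a surface.
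\end{rem}

\begin{rem}
The groups $N$ and $H'$ are not canonical.
We obtain no bound for the order of $N$, and $H'$ is built from the elements of $B$.
The number $7$ is probably not optimal: it cannot be replaced by $1$, and we do not know whether it can be replaced by $2$.
We do not prove that $\overline{X(k)}=X(k_S)^{\Br}$ for all $H$, which would solve the inverse Galois problem.
\end{rem}

\noindent\emph{Notation.}
All varieties are over fields of characteristic $0$.
The absolute Galois group of a field $F$ is $\Gamma_F$, and $\mu$ is the group of roots of unity in $\bar k$.
For $x\in X(F)$ we write $\xi(x)\in H^1(F,H)$ for the class of the fibre of $G\to X$ at $x$.
Subgroups of profinite groups are closed and homomorphisms are continuous.
The maximal ideal of a valuation ring $\OO$ is $\mm$.

\section{Preliminaries on the unramified Brauer group}

We refer to \cite{CTS} for the following facts.
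The group $\Br_\nr$ is a stable birational invariant, and it is functorial for morphisms of smooth varieties.
An unramified class is locally constant on $k_v$-points, and for almost all $v$ it vanishes at all closed points over $k_v$.
Conversely, by \emph{Harari's criterion} \cite[Th\'eor\`eme 2.1.1]{Har},
a Brauer class on a smooth $k$-variety $U$ that vanishes on $U(k_v)$ for almost all $v$ is unramified.
We also use two deep results.

\begin{thm}\label{t:known}
\textup{(a) (Demeio \cite[Theorem 1.1]{De1})}
If $N$ is a finite solvable $k$-group and $Z=\SL_n/N$, then $\overline{Z(k)}=Z(k_S)^{\Br}$ for all $S$.

\textup{(b) (Harpaz and Wittenberg \cite[Th\'eor\`eme A]{HW})}
For $X=G/H$, the sequence $A_0(X^c)\to\prod_vA_0(X^c_{k_v})\to B^D$ is exact.
\end{thm}

The lemmas of this section are essentially known. We prove them in the form that we need.

\begin{lem}\label{l:indep}
Embed $H$ in $\SL_n$ and put $Z=\SL_n/H$.
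There is an isomorphism $B(X)\to B(Z)$, $b\mapsto b_Z$, such that $b(x)=b_Z(z)$
whenever $F\supset k$, $x\in X(F)$, $z\in Z(F)$ and $\xi(x)=\xi(z)$.
\end{lem}

\begin{proof}
Put $V=(G\times\SL_n)/H$, $G_1=\ker[G\to G^{\mathrm{tor}}]$ and $Z_1=G_1\backslash V$.
The maps $V\to X$ and $Z_1\to Z$ are torsors under $\SL_n$ and $G^{\mathrm{tor}}$,
hence stable birational equivalences.
The generic fibre of $V\to Z_1$ is a $G_1$-torsor.
Geometrically it has only constant units and has trivial Picard and Brauer groups,
so its Brauer group is $\Br k(Z_1)$.
A class in $B(V)$ therefore comes from a unique class in $\Br k(Z_1)$.
The latter is unramified by Harari's criterion, because $H^1(k_v,G_1)=1$ for finite $v$.
Finally, if $\xi(x)=\xi(z)$, then $(x,z)$ lifts to $V(F)$.
\end{proof}

Since $Z(F)\to H^1(F,H)$ is onto, we may write $B(H)$ for $B(X)$, and $b(\xi)\in\Br F$ for the value of $b$ at $\xi\in H^1(F,H)$.
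An $H$-torsor $Y$ over a smooth variety $U$ is Zariski locally a pull-back of $\SL_n\to Z$.
So $b\in B(H)$ gives a class $b(Y)\in\Br_\nr U$ whose value at $x$ is $b([Y](x))$.

\begin{lem}\label{l:real}
If $v$ is archimedean, then $B(H)$ vanishes on $H^1(k_v,H)$.
\end{lem}

\begin{proof}
A real class is given by $h\in H(\mathbb C)$ with $h\bar h=1$.
The Zariski closure of the group generated by $h$ is commutative and defined over $\mathbb R$.
Hence the class comes from a real subgroup $A$ of multiplicative type.
The variety $\SL_n/A$ is stably birational to a real torus, and real tori are rational.
So its unramified classes are constant.
\end{proof}

\begin{lem}\label{l:ext}
For $b\in B(H)$ there is a central extension $H_b$ of $H$ by $\Gm$
whose coboundary $H^1(F,H)\to\Br F$ is $\xi\mapsto b(\xi)$, for all $F\supset k$.
\end{lem}

\begin{proof}
Take $G=\SL_n$ and represent $b$ by a $\Gm$-gerbe on $X$.
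As $\Br G=\Br k$, the gerbe has an object $o$ over $G$.
The isomorphisms $o_g\to o_{gh}$ form a $\Gm$-torsor over $G\times H$.
For every smooth $k$-scheme $V$, pull-back from $V$ to $G\times V$ is an equivalence of categories of $\Gm$-torsors.
So our torsor is $G\times H_b$ for a $\Gm$-torsor $H_b$ over $H$,
and composition of isomorphisms is independent of $g$. It makes $H_b$ a central extension of $H$.
An object $o'$ over a point $x$ gives the lift $\Isom(o',o)$ of the $H$-torsor $G_x$ to an $H_b$-torsor.
This identifies the gerbe at $x$ with the gerbe of lifts of $G_x$, up to a sign that we absorb into $H_b$.
\end{proof}

\begin{lem}[cf.\ \cite{CGR}]\label{l:finite}
For $F\supset k$, every $\xi\in H^1(F,H)$ comes from a finite $k$-subgroup of $H$.
\end{lem}

\begin{proof}
Passing to a Levi subgroup and then to the normalizer of a maximal $k$-torus,
we may assume that the identity component of $H$ is a torus $T$.
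By \cite[Theorem 1.1]{Bri}, $H=TH_1$ for a finite $k$-subgroup $H_1$.
Put $T_m=\{t\in T:t^m\in H_1\}$ and $H_m=T_mH_1$.
The twist of $H/H_m$ by $\xi$ is a torsor under the twist of $T/T_m$.
The projection $T/T_1\to T/T_m$ is isomorphic to the $m$-th power map of $T/T_1$,
so the class of this torsor is $m$ times the class obtained for $m=1$.
It vanishes for some $m$, and then $\xi$ comes from $H_m$.
\end{proof}

\begin{subsec}\label{ss:pairs}\emph{Tame pairs.}
Let $E$ be a profinite group with a homomorphism to $\Gamma_k$, let $\ell$ be a prime,
and let $\chi\colon E\to\ZZ_\ell^*$ be the cyclotomic character.
A \emph{tame $\ell$-pair} in $E$ is a pair $(\tau,\sigma)$ of pro-$\ell$ elements
such that $\tau$ maps to $1\in\Gamma_k$ and $\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)}$.
These pairs form a compact space.
A pair defines a homomorphism $\Delta=\ZZ_\ell\rtimes\ZZ_\ell\to E$, and we denote the generators of $\Delta$ also by $\tau,\sigma$.
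For $\beta\in H^2(E,\mu)$, let $\beta(\tau,\sigma)\in H^2(\Delta,\mu)\cong\QQ_\ell/\ZZ_\ell$ be the pull-back.

The pairs with $\beta(\tau,\sigma)\neq0$ form a closed subset.
Indeed, represent the $\ell$-part of $\beta$ by an extension of $E$ by $\mu_{\ell^m}$.
Since $H^2(\Delta,\mu_{\ell^m})\cong\ZZ/\ell^m$ injects into $H^2(\Delta,\mu)$, the condition reads
$\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-\chi(\sigma)}\ne1$ in $\mu_{\ell^m}$, for arbitrary lifts $\tilde\tau,\tilde\sigma$.
\end{subsec}

For a finite $k$-group $N$ we have $\Br(\SL_n/N)=H^2(N\rtimes\Gamma_k,\mu)$,
and evaluation at an $F$-point is pull-back along the corresponding map $\Gamma_F\to N\rtimes\Gamma_k$; see \cite[\S3]{LA2}.

\begin{lem}[cf.\ \cite{Bog}, {\cite[Theorem 5.1]{LA2}}]\label{l:crit}
A class $\beta\in H^2(N\rtimes\Gamma_k,\mu)$ is unramified if and only if it vanishes on all tame pairs.
\end{lem}

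\begin{proof}
Suppose that $\beta$ has a nonzero residue at a discrete valuation with completion $F((t))$.
We have $\Gamma_{F((t))}=\hat\ZZ(1)\rtimes\Gamma_F$, and the residue is a character of $\Gamma_F$.
It is nonzero along some homomorphism $\ZZ_\ell\to\Gamma_F$.
Then $\beta$ has nonzero pull-back to $\ZZ_\ell(1)\rtimes\ZZ_\ell$.

Conversely, let $\beta$ be unramified and let $(\tau,\sigma)$ be a tame $\ell$-pair.
The function field $k_1$ of the conic $x^2+y^2=-1$ has torsion-free Galois group.
Choose a nontrivial pro-$\ell$ element of $\Gamma_{k_1}$ with the same image as $\sigma$ in $\Gamma_k$,
and let $F$ be its fixed field. Then $\Gamma_F\cong\ZZ_\ell$, and $\Delta$ is a retract of $\Gamma_{F((t))}$.
So the pair defines an $F((t))$-point of $\SL_n/N$.
The value of $\beta$ there lies in $\Br F[[t]]=\Br F=0$.
\end{proof}

\section{Proofs: the commutative obstruction}

In this section we prove Theorem \ref{t:comm}.
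We shall make every unramified class locally trivial at almost all places without losing any local or global point, and then apply \eqref{e:BS}.
The construction is modelled on the $z$-extensions of reductive groups.
The first lemma is a variant of the usual construction of polynomials with a root in every completion.

\begin{lem}\label{l:alg}
Let $\Sigma$ be a finite set of finite places and let $n\geq1$.
There is an \'etale $k$-algebra $E$ with the following properties.
All factors of $E$, and of $E\otimes k_v$ for $v\in\Sigma$, have degree divisible by $n$.
One factor of $E$ has degree $n$.
For every $v\notin\Sigma$, one factor of $E\otimes k_v$ is $k_v$.
\end{lem}

\begin{proof}
Choose a finite place $v_0\notin\Sigma$.
By Kummer theory over $k_v(\mu_n)$, there is a finite Galois extension $L/k$
whose decomposition groups $D_v$, for $v\in\Sigma\cup\{v_0\}$, have $(\ZZ/n)^2$ as a subquotient.
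Every cyclic subgroup of such a $D_v$ has index divisible by $n$.
Hence, for cyclic $C\subset\Gal(L/k)$, the local degrees of $L^C$ above these places are divisible by $n$, and so is $[L^C:k]$.
If $D_v$ is cyclic, some $L^C$ has a place of degree one above $v$.
Only finitely many places $v\notin\Sigma$ remain.
By weak approximation and Krasner's lemma there is a field of degree $n$ that is split at them
and has a single place above each $v\in\Sigma$.
Let $E$ be the product of this field and all the $L^C$.
\end{proof}

\begin{subsec}\emph{The group $H'$.}
Let $n$ be the exponent of $B$.
Let $B^v\subset B$ be the subgroup orthogonal to $A_0(X^c_{k_v})$, so that $B_S=\bigcap_{v\notin S}B^v$.
The set $\Sigma_0$ of places with $B^v\ne B$ is finite, and by Lemma \ref{l:real} it consists of finite places.
For $b\in B$, apply Lemma \ref{l:alg} to $n$ and $\Sigma_b=\{v:b\notin B^v\}$, and call the algebra $E_b$.
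Push out the extension $H_b$ of Lemma \ref{l:ext} along $\Gm\to R_{E_b/k}\Gm$.
The fibre product of these push-outs over $H$ is a central extension
$$1\to Q\to H'\to H\to1,\qquad Q=\prod_{b\in B}R_{E_b/k}\Gm.$$
Choose an embedding $H'\subset\SL_m$. Put $X'=(G\times\SL_m)/H'$, and let $\pi\colon X'\to X$ be the projection.
\end{subsec}

\begin{lem}\label{l:bij}
For $F=k$ and $F=k_v$, the map $H^1(F,H')\to H^1(F,H)$ is bijective and $X'(F)\to X(F)$ is surjective.
\end{lem}

\begin{proof}
The first map is injective because $Q$ is central and $H^1(F,Q)=0$.
Over any field $F\supset k$, a class $\xi$ lifts if and only if $b(\xi)$ dies in $\Br(E_b\otimes F)$ for all $b$.
For $F=k_v$ this holds: if $v\in\Sigma_b$, the local degrees are divisible by $n$, and otherwise $b(\xi)=0$.
(For finite $v$ every $\xi$ comes from $X(k_v)$, as $H^1(k_v,G)=1$. For infinite $v$ use Lemma \ref{l:real}.)
For $F=k$ it then holds by the Hasse principle for Brauer groups.
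Finally, $x$ lifts to $X'(F)$ whenever $\xi(x)$ lifts, because $H^1(F,\SL_m)=1$.
\end{proof}

\begin{prop}\label{p:Be}
The map $\pi^*\colon B\to B(X')$ is an isomorphism, and it takes $B_S$ onto $\Be_S(X')$ for every finite $S$.
\end{prop}

\begin{proof}
Let $F$ be $k$ or $k_v$, let $K=F(X)$, and let $W$ be the generic fibre of $\pi_F$.
Let $P_b$ be a Severi--Brauer $K$-variety of class $b$, and put $V=\prod_bR_{E_b\otimes K/K}(P_b)$.
By the lifting criterion above, $W$ and $V$ have points over the same extensions of $K$.
Over such an extension $V$ is rational, and $W\cong\SL_m/Q$ is stably rational.
So $W$ and $V$ are stably birational.
Geometrically $V$ is a product of projective spaces, and its Picard group is a permutation module.
Hence $\Br K\to\Br V=\Br_\nr W$ is onto.
Its kernel is generated by the corestrictions of the classes $b$ from the factors of $E_b\otimes K$ (cf.\ \cite{MT}),
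that is, by the classes
\begin{equation}\label{e:ker}
[F':F]\,b,\qquad b\in B,\quad F'\text{ a factor of }E_b\otimes F.
\end{equation}

For $F=k$ these classes are zero, so $\pi^*$ is injective.
Any element of $B(X')$ comes from $\Br k(X)$, hence from $B$ by Lemma \ref{l:bij} and Harari's criterion.

For $F=k_v$ the classes \eqref{e:ker} generate the image of $B^v$ in $\Br X_{k_v}$.
So $\pi^*b$ vanishes on $X'_{k_v}$ if and only if $b\in B^v$.
The class $\pi^*b$ is algebraic, since it is split by $E_b$.
As $\Be_S(X')\subset B(X')$ by Harari's criterion, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comm}]
Assertion (i) is \eqref{e:BS} for $X'$, combined with Lemma \ref{l:bij} and Proposition \ref{p:Be}.
If $S\supset\Sigma_0$, then $B_S=B$ and $B$ vanishes on $X(k_v)$ for $v\notin S$. This gives (ii).

The pairing defines a map $\prod_{v\in S}A_0(X^c_{k_v})\to(B_S/B_\emptyset)^D$,
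which is onto by the definition of $B_\emptyset$.
It kills global cycles by reciprocity.
Let $z_S$ be in its kernel.
The functional that $z_S$ defines on $B$ vanishes on $\bigcap_{v\notin S}B^v$,
so it is a finite sum of functionals defined by cycles at places outside $S$.
Thus $z_S$ extends to a family orthogonal to $B$, and it is global by Theorem \ref{t:known}(b).
Composing with $-\phi'$ we obtain (iii).
\end{proof}

\section{Valuations and solvable extensions of a function field}\label{s:val}

Let $K=k(X)$, and let $\LL$ be either a single prime $\ell$ or the set of all primes.
Put $K_0=K\bar k$, let $K_{j+1}$ be the maximal abelian pro-$\LL$ extension of $K_j$, and put $\Pi_j=\Gal(K_j/K)$.
By Kummer theory $\Gal(K_j/K_0)$ is torsion-free.
In this section we show that tame pairs and local sections in $\Pi_2$
have a field-theoretic origin once they lift a bounded number of steps further.

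\begin{lem}\label{l:kummer}
\textup{(a)} Every $\LL$-primary class in $\Br K$ is inflated from an $\LL$-primary class in $H^2(\Pi_2,\mu)$.

\textup{(b)} Let $\ell\in\LL$, let $D\to\Pi_{j+2}$ be a homomorphism whose image fixes $\mu_\ell$, and put $F=K_j^D$.
The Kummer map
$$\kappa\colon F^*\to H^1(D,\mu_\ell),\qquad\kappa(x)(g)=g(x^{1/\ell})/x^{1/\ell},$$
satisfies $\kappa(x)\cup\kappa(1-x)=0$ for $x\ne0,1$.
\end{lem}

\begin{proof}
If $n$ is a product of primes in $\LL$, then $\Gamma_{K_i}$ and $\Gal(K_{i+1}/K_i)$ have the same $H^1$ with coefficients in $\mu_n$.
Comparing the Hochschild--Serre sequences, we see that every class in $H^2(K,\mu_n)$ that dies over $K_1$ comes from $\Pi_2$.
By the Merkurjev--Suslin theorem \cite{MS} every class dies over $K_1$. This proves (a).
The cup product in (b) comes from a class on $\Gal(K_{j+1}/F)$ that dies in $\Gamma_F$.
That class is a transgression, so it already dies in $\Gal(K_{j+2}/F)$.
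\end{proof}

We use the following result from the theory of rigid elements.
It is the mod $\ell$ case of the main theorem on C-pairs in \cite{Top}; see also \cite{AEJ,Ef}.

\begin{thm}\label{t:rigid}
Let $F$ be a field and $\kappa\colon F^*\to\FF_\ell^2$ a surjective homomorphism.
Suppose that $\kappa(-1)=0$ and that $\kappa(x)$ and $\kappa(1-x)$ are linearly dependent for all $x\neq0,1$.
Then $F$ has a valuation ring $\OO$ with $\kappa(1+\mm)=0$ and $\kappa(\OO^*)\ne\FF_\ell^2$.
\end{thm}

We call such a ring \emph{admissible}.
The next proposition is a finite-step version of the fact that abelian normal subgroups of pro-$\ell$ Galois groups come from valuations \cite{EK}.
The use of one further Kummer extension to control the residue characteristic follows \cite{Top}.

\begin{prop}\label{p:lift}
Let $\LL=\{\ell\}$.
The image in $\Pi_2$ of a tame $\ell$-pair in $\Pi_7$ is also the image of a tame $\ell$-pair in $\Gamma_K$.
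\end{prop}

\begin{proof}
Let $\Delta\to\Pi_7$ be the given homomorphism, and let $\Delta'\subset\Delta$ be the subgroup fixing $\mu_{2\ell}$.
It has index at most $2$.
We have $H^1(\Delta',\mu_\ell)\cong\FF_\ell^2$, and the cup product on this space is alternating and non-degenerate.

\smallskip
\emph{Case 1: $\Delta\to\Pi_4$ is injective.}
Put $F_j=K_j^{\Delta'}$, and consider the Kummer map $\kappa\colon F_5^*\to H^1(\Delta',\mu_\ell)$.
Since $\Gal(K_4/F_4)=\Delta'$, it is already surjective on $F_4^*\cap K_4^{*\ell}$.
By Lemma \ref{l:kummer}(b) and Theorem \ref{t:rigid}, $F_5$ has an admissible ring $\OO$.

We may assume that $\OO$ is $\Delta$-invariant.
Indeed, $\sigma\OO$ is admissible too. If it differs from $\OO$, the two rings are incomparable, because $\sigma^2$ fixes $F_5$.
Let $\OO_1$ be the ring that they generate.
The approximation theorem in its residue field gives $\OO_1^*=(1+\mm)(1+\sigma\mm)$.
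So $\OO_1$ is admissible and invariant.

Suppose that $\ell\in\mm$, and let $u$ be the valuation.
Let $x\in F_4$ satisfy $0<u(x)\le u(\ell)$.
As $\kappa(1+x)=0$, we can write $1+x=(1+y)^\ell$ with $y\in F_5$, and necessarily $y\in\mm$.
Then $x-y^\ell\in\ell\mm\subset x\mm$, whence $\kappa(x)=0$.
Such elements $x$ generate the unit group of $\OO[1/\ell]\cap F_4$, so this ring is admissible.
In all cases we have found a $\Delta$-invariant admissible ring of $F_4$ with residue characteristic different from $\ell$.
We call it $\OO$ again.

Put $F=K_4^\Delta$. Extend $\OO$ to an algebraic closure, and let $I\subset Z\subset\Gamma_F$ be the inertia and decomposition groups.
We claim that $Z\to\Delta$ is onto.
By invariance $Z$ maps onto $\Delta/\Delta'$.
If $Z\cap\Gamma_{F_4}$ did not map onto $\Delta'$, some $x\in F_4^*\cap K_4^{*\ell}$ with $\kappa(x)\ne0$
would be an $\ell$-th power in the henselization of $F_4$.
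It would then lie in $F_4^{*\ell}(1+\mm)$, which is impossible. This proves the claim.

Let $P$ be a Sylow pro-$\ell$ subgroup of $Z$; it maps onto $\Delta$.
Choose $x\in F_4^*\cap K_4^{*\ell}$ with $\kappa(x)\notin\kappa(\OO^*)$.
Its value is not divisible by $\ell$, so $F_4(x^{1/\ell})/F_4$ is ramified.
Hence there is $a\in P\cap I$ whose image $\bar a\in\Delta'$ lies outside the Frattini subgroup of $\Delta'$.
Since $a$ is tame, $gag^{-1}=a^{\chi(g)}$ for all $g\in P$.
It follows that $\Delta/\langle\bar a\rangle\cong\ZZ_\ell$.
This is clear if $\Delta$ is abelian.
Otherwise $\chi(\sigma)\ne1$, and the relation $\sigma\bar a\sigma^{-1}=\bar a^{\chi(\sigma)}$ forces $\bar a$ to lie in $\langle\tau\rangle$, hence to generate it.
Choose $g\in P$ above a generator of $\Delta/\langle\bar a\rangle$.
The group $\langle a\rangle\langle g\rangle$ maps isomorphically onto $\Delta$, and the inverse map is the required lift.

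\smallskip
\emph{Case 2: $\Delta\to\Pi_4$ is not injective.}
Let $D'\subset D$ be the images of $\Delta'\subset\Delta$, and regard $\tau,\sigma$ as elements of $D$.
If $\tau=1$, it suffices to lift $\sigma$.
Otherwise $\langle\tau\rangle\cong\ZZ_\ell$ is open in $D$.
A nontrivial torsion element of $\Pi_4$ is an involution on which $\chi=-1$.
So $D'$ is torsion-free, and hence isomorphic to $\ZZ_\ell$.
If $D$ is torsion-free, then likewise $D\cong\ZZ_\ell$, and $D$ lifts to $\Gamma_K$.
In the remaining case $\ell=2$, and $D$ contains an involution that inverts $D'$.
Then $c_1=\sigma$ and $c_2=\tau\sigma$ are involutions.

Let $c\in\Pi_4$ be an involution and put $R=K_2^c$.
The elements $a\in R^*$ such that $c$ fixes $\sqrt a$ form a subgroup of index $2$ that does not contain $-1$.
It is closed under addition: for $z=(1+\sqrt{-1}\sqrt a)^{1/2}\in K_4$ we have $1+a=(z\cdot cz)^2$.
So $R$ is formally real, and $c|_{K_2}$ extends to an involution $\tilde c\in\Gamma_K$.
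Let $\tilde\tau$ be the pro-$2$ component of $\tilde c_2\tilde c_1$.
Then $(\tilde\tau,\tilde c_1)$ is the required pair.
\end{proof}

The second proposition is a form of the birational $p$-adic section conjecture.
Such statements go back to Koenigsmann \cite{Koe}, and Pop \cite{Pop17} has a sharper one for $p>2$.
We need all $p$, and we argue from the case of curves.
For a field $C$, let $C''$ be the maximal elementary abelian $p$-extension of the maximal elementary abelian $p$-extension of $C$.

\begin{thm}[Pop {\cite[Theorem B]{Pop10}}]\label{t:pop}
Let $l$ be a $p$-adically closed field containing $\mu_p$, with valuation ring $\oo$,
and let $C/l$ be a regular extension of transcendence degree one.
If $\Gal(C''/C)\to\Gal(l''/l)$ has a section, then $C$ has a valuation ring $\WW$
with $\WW\cap l=\oo$ and $\WW/p\WW=\oo/p\oo$.
\end{thm}

\begin{prop}\label{p:section}
Let $\LL$ be the set of all primes.
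Let $w$ be a finite place of $k$, and let $\Gamma_w\subset\Gamma_k$ be a decomposition group, with fixed field $h$.
Let $s\colon\Gamma_w\to\Pi_5$ be a section over $\Gamma_w$, and put $F=K_2^{s(\Gamma_w)}$.
Then every proper $h$-variety with an $F$-point has a $k_w$-point.
\end{prop}

\begin{proof}
Let $p$ be the residue characteristic of $w$, and choose an odd prime $\ell\neq p$.
The field $l=h(\mu_{\ell p})$ is $p$-adically closed. Let $\oo$ be its valuation ring and $\varpi$ a uniformizer.
The fields $F_j=K_j^{s(\Gamma_l)}$ are regular over $l$.
The Kummer map
$$\kappa\colon F_2^*\to H^1(\Gamma_l,\mu_\ell)=l^*/l^{*\ell}\cong\FF_\ell^2$$
extends the natural map on $l^*$.
By Lemma \ref{l:kummer}(b) and Theorem \ref{t:rigid}, $F_2$ has an admissible ring $\OO$.
It does not contain $l$.
If $\OO\cap l$ were different from $\oo$, the two rings would be independent, and approximation would give
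$l^*\subset(1+\mm)(1+\varpi\oo)\subset\ker\kappa$. So $\OO\cap l=\oo$.

We claim that $\OO=\oo+\varpi\OO$.
Let $x\in\OO\smallsetminus l$, and let $C$ be the algebraic closure of $l(x)$ in $F_3$.
Since $C''\subset K_5$, the section $s$ and Theorem \ref{t:pop} give a valuation ring $\WW$ of $C$ with $\WW=\oo+\varpi\WW$.
Let $0\ne z\in\WW\cap l(x)$.
If $c\in l^*$ represents $\kappa(1+\varpi z^\ell)$, then $1+\varpi z^\ell=cy^\ell$ with $y\in C$.
As $\varpi$ has the least positive value for $\WW$, we may scale $c$ and $y$ to be units.
The residue field of $\WW$ is that of $\oo$, so $c\in l^{*\ell}$ by Hensel's lemma.
Thus $\kappa(1+\varpi z^\ell)=0\ne\kappa(\varpi z^\ell)$.
This forces $\varpi z^\ell\in\OO$, and we conclude that
$$\varpi z\in\OO\quad\text{for all }z\in\WW\cap l(x).$$
If $x\notin\WW$, the choice $z=(\varpi x)^{-2}$ gives $\varpi^{-1}\in\OO$, which is false.
So $x=a+\varpi^2z$ with $a\in\oo$ and $z\in\WW\cap l(x)$, and the claim follows.

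By the claim, $\mm=\varpi\OO$, and therefore $\OO=\{x:\kappa(1+\varpi x^\ell)=0\}$.
So $\OO$ is the only admissible ring, and it is stable under $\Gal(F_2/F)=\Gal(l/h)$.
The isomorphisms $\OO/\varpi^m=\oo/\varpi^m$ give an equivariant homomorphism
from $\OO[1/\varpi]$ to the completion of $l$.
Taking invariants, we get an $h$-homomorphism from a valuation ring of $F$ to $k_w$.
The valuative criterion of properness finishes the proof.
\end{proof}

\section{Proofs: the general case}

We now prove Theorem \ref{t:main}. One implication holds for every solvable torsor.

\begin{lem}\label{l:easy}
Let $Y\to U$ be a torsor under a finite solvable $k$-group $N$.
Let $(x_v)\in\prod_vX(k_v)$ be orthogonal to $\beta(Y)$ for all $\beta\in B(N)$, and suppose that $x_S\in U(k_S)$.
Then $[Y](x_S)$ is global.
In particular, this is so for every $x_S\in U(k_S)\cap X(k_S)^{\Br}$.
\end{lem}

\begin{proof}
By continuity we may assume that all $x_v$ lie in $U$.
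Choose local points of $\SL_n/N$ with classes $[Y](x_v)$. They are orthogonal to $B(N)$.
Apply Theorem \ref{t:known}(a), noting that the $\SL_n(k_S)$-orbits are open.
\end{proof}

Choose generators $b_1,\dots,b_r$ of $B$, each of prime power order.
Expansion at $x^0$ embeds $K$ in $k((t_1))\cdots((t_d))$.
This gives a section $s_0\colon\Gamma_k\to\Gamma_K$ with $s_0^*b_i=b_i(x^0)=0$.
By means of $s_0$, the group of any Galois extension of $K$ containing $\bar k$
is an inverse limit of groups $N\rtimes\Gamma_k$ with $N$ a finite $k$-group.
Each of these quotients defines an $N$-torsor over a dense open subset of $X$.

\begin{prop}\label{p:nil}
There exist a finite nilpotent $k$-group $N_1$ of derived length at most $7$,
an $N_1$-torsor $Y_1$ over a dense open subset of $X$,
and classes $\beta_i\in B(N_1)$ with $\beta_i(Y_1)=b_i$.
\end{prop}

\begin{proof}
By Lemma \ref{l:finite}, the generic fibre of $G\to X$ reduces to a finite $k$-subgroup $H_0$.
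So $b_i$ is the pull-back along $\Gamma_K\to H_0\rtimes\Gamma_k$ of an unramified class on $\SL_n/H_0$.
By Lemma \ref{l:crit}, $b_i$ vanishes on all tame pairs in $\Gamma_K$.

Fix a prime $\ell$, take $\LL=\{\ell\}$, and consider the $\ell$-primary generators $b_i$.
By Lemma \ref{l:kummer}(a) they come from $\ell$-primary classes $\beta_i\in H^2(\Pi_2,\mu)$.
By Proposition \ref{p:lift}, the $\beta_i$ vanish on all tame pairs in $\Pi_7$.
Write $\Pi_7=\varprojlim N\rtimes\Gamma_k$, starting from a level at which the $\beta_i$ are defined.
By \ref{ss:pairs}, the tame $\ell$-pairs in $N\rtimes\Gamma_k$ on which some $\beta_i$ is nonzero form a compact space.
The inverse limit of these spaces is empty, so one of them is empty.
For the corresponding $\ell$-group $N$ we have $\beta_i\in B(N)$ by Lemma \ref{l:crit}.
Let $N_1$ be the product of these groups over the primes dividing the order of $B$.
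\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Sigma$ be the set of places $v$ such that some $\beta_i$ is not identically zero on $H^1(k_v,N_1)$.
It is a finite set of finite places.
Suppose that $S\supset\Sigma$ and that $[Y_1](x_S)$ comes from $\eta\in H^1(k,N_1)$.
Reciprocity for $\beta_i(\eta)$ gives $\sum_{v\in S}\inv_vb_i(x_v)=0$.
Completing $x_S$ by $x^0$ at the other places, we see that $x_S\in X(k_S)^{\Br}$.
With Lemma \ref{l:easy}, this proves the assertion about nilpotent groups.

To treat all $S$ we enlarge $N_1$.
Let $\LL$ be the set of all primes.
Then $N_1\rtimes\Gamma_k$ is a quotient of $\Pi_7$, and by construction the classes $\beta_i$ on $\Pi_7$ are inflated from $\Pi_2$.
Let $w\in\Sigma$, with $\Gamma_w$ and $h$ as in Proposition \ref{p:section}; note that $\Br h=\Br k_w$.
Call a section $s$ over $\Gamma_w$ \emph{good} if there is $x\in X(k_w)$ with $b_i(x)=s^*\beta_i$ for all $i$.

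Every section $s\colon\Gamma_w\to\Pi_7$ is good.
Indeed, put $a_i=s^*\beta_i\in\Br h$ and $F=K_2^{s(\Gamma_w)}$.
The map $\Gamma_F\to\Pi_2$ factors through $s$, so $b_i=a_i$ in $\Br F$.
Let $V$ be the fibre product over $X^c_h$ of Severi--Brauer schemes with classes $b_i-a_i$.
It has an $F$-point, and hence a $k_w$-point by Proposition \ref{p:section}.
The image $x\in X^c(k_w)$ of this point satisfies $b_i(x)=a_i$, and by continuity we may move $x$ into $X$.

Write $\Pi_7=\varprojlim N\rtimes\Gamma_k$, where the groups $N$ dominate $N_1$. They have derived length at most $7$.
At each level the sections over $\Gamma_w$ that are not good form a finite set, and the inverse limit of these sets is empty.
So we can choose $N$ such that, for each $w\in\Sigma$, all sections $\Gamma_w\to N\rtimes\Gamma_k$ are good.
Let $Y\to U$ be the corresponding torsor.

Now let $S$ be arbitrary, and suppose that $[Y](x_S)$ comes from $\eta\in H^1(k,N)$.
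For $w\in\Sigma\smallsetminus S$ choose $x_w\in X(k_w)$ with $b_i(x_w)=\beta_i(\eta_w)$ for all $i$.
For $v\notin S\cup\Sigma$ put $x_v=x^0$.
Then $b_i(x_v)=\beta_i(\eta_v)$ at every place, so $(x_v)$ is orthogonal to $B$ by reciprocity.
The converse is Lemma \ref{l:easy}.
\end{proof}

\section{Proofs: the counter-examples}

\begin{proof}[Proof of Theorem \ref{t:counter}\textup{(i)}]
Choose a finite place $w\notin S$.
For $v\in S$ let $E^v$ be given by Lemma \ref{l:alg} with $\Sigma=\{v,w\}$ and $n=2$.
Put $T^v=R_{E^v/k}\Gm/\Gm$.
The group $H^1(F,T^v)=\ker[\Br F\to\Br(E^v\otimes F)]$ has order $2$ for $F=k,k_v,k_w$, and it is zero for the other completions.
So for $T=\prod_{v\in S}(T^v)^r$, localization gives identifications
$$H^1(k_S,T)=H^1(k,T)=H^1(k_w,T)=(\FF_2^r)^S.$$
Let $M=T[2]$. We have exact sequences
$$T(F)\to H^1(F,M)\xrightarrow{\ e\ }H^1(F,T)\to0.$$
The torus $T$ is rational, so it has weak approximation.
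Hence $H^1(k,M)$ maps onto $H^1(k_S,M)$ and onto $H^1(k_w,M)$.
Choose $M$-torsors $P_1,\dots,P_m$ over $k$ whose classes over $k_w$ are exactly those with $e\notin R$.

We construct a group $H$ whose cohomology is that of $M$ with these classes removed.
Let $L/k$ be a quadratic extension split at $w$,
and let $D$ be the quaternion $L$-algebra ramified exactly at the two places above $w$.
For an $M$-torsor $P$ over $F\supset k$, let $A_i(P)$ be the \'etale $F$-algebra of functions on $\Isom(P_i,P)$.
Consider the tuples $(P,W_1,\dots,W_m)$, where $W_i$ is a $D\otimes_kA_i(P)$-module
that is free of rank $2$ over $L\otimes_kA_i(P)$.
Given $P$, such modules exist if and only if every $L\otimes_kA_i(P)$ splits $D$, and then they are unique up to isomorphism.

Over $k_v$ with $v\ne w$ this condition always holds.
Over $k_w$ it says that no $A_i(P)$ has a factor of odd degree.
As $M$ is a commutative $2$-group, this means that $P\not\cong P_i$ for all $i$, that is, $e(P)\in R$.
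Over $k$ the condition is also $e(P)\in R$, by the Hasse principle for Brauer groups.
Since $0\in R$, there is a tuple over $k$ with trivial $P$.
Its automorphism group $H$ is an extension of $M$ by a torus.
By Galois descent $H^1(F,H)$ classifies the tuples over $F$.
Thus $H^1(k_S,H)=H^1(k_S,M)$, and the global classes are exactly those with $e\in R$.
This describes $\overline{X(k)}$ for $X=\SL_n/H$, and it equals $X(k_S)^{\Br}$ because $\pi_0(H)$ is solvable.

For the last assertion take $|S|=2$, $r=1$ and $R=\{(0,0),(0,1),(1,0)\}$.
If $f_1+f_2$ vanishes at $(x,y)$, $(x,y')$ and $(x',y)$, then it also vanishes at $(x',y')$.
\end{proof}

For the second counter-example we use a valuation of residue characteristic $p$.
Fix an identification $\mu\cong\QQ/\ZZ$.
For a finite group $N$, let $B_0(N)\subset H^2(N,\QQ/\ZZ)$ consist of the central extensions
in which commuting elements of $N$ have commuting lifts.
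By \cite{Bog} it is the unramified Brauer group of $\SL_n/N$ over $\overline\QQ$.

\begin{lem}\label{l:wild}
There exist a field $L\supset\overline\QQ$ and a homomorphism $\omega\colon\Br L\to\QQ/\ZZ$ with the following properties.
\begin{enumerate}
\item[(a)] For $N$ finite nilpotent of class at most $2$ and any $\rho\colon\Gamma_L\to N$, we have $\omega(\rho^*B_0(N))=0$.
\item[(b)] There are a finite $p$-group $H$ and $\rho_0\colon\Gamma_L\to H$ with $\omega(\rho_0^*B_0(H))\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend a $p$-adic valuation of $\overline\QQ$ to a real valuation $u$ of $\overline\QQ(x,y)$
with $1,u(x),u(y)$ linearly independent over $\QQ$.
Let $L$ be the fixed field of a Sylow pro-$p$ subgroup of the Galois group of the henselization.
For $z\in L^*$, let $f(z),g(z)\in\ZZ_{(p)}$ be the coefficients of $u(x)$ and $u(y)$ in $u(z)$.
The form $f\wedge g$ vanishes on $(z,1-z)$, because one of $u(z)$, $u(1-z)$ and their difference is zero.
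By \cite{MS} it defines a map $\omega$ on $\Br L=K_2(L)\otimes\QQ_p/\ZZ_p$, which is nonzero on the symbol $\alpha=(x,y)_p$.
Choose $\tau,\sigma\in\Gamma_L$ with images $f,g$ in $\Gamma_L^{\mathrm{ab}}=\Hom(L^*,\ZZ_p)$.
Let $\Gamma_L\to A$ be a homomorphism to a finite abelian group.
The group $H^2(A,\QQ/\ZZ)=\Hom(\Lambda^2A,\QQ/\ZZ)$ is generated by cup products of characters,
so $\omega$ acts on it by evaluation at $\tau\wedge\sigma$.

(a) Let $Z$ be the centre of $N$ and $A=N/Z$.
For a character $\lambda$ of $Z$, the form $\lambda([\,\cdot\,,\cdot\,])$ on $A$ dies in $H^2(N,\QQ/\ZZ)$, so $\omega$ kills it.
Hence $\rho(\tau)$ and $\rho(\sigma)$ commute.
Let $\theta\in B_0(N)$. In the extension $\theta$ the preimage of $Z$ is central, and it splits as $\QQ/\ZZ\times Z$.
So $\theta$ is inflated from $A$.
Therefore $\omega(\rho^*\theta)$ is the commutator of lifts of $\rho(\tau)$ and $\rho(\sigma)$, which is trivial.

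(b) Suppose that $\Gamma_L$ has a subgroup $\ZZ_p^2$, with fixed field $F$.
Theorem \ref{t:rigid}, applied to $F^*\to F^*/F^{*p}$, gives a nontrivial valuation ring $\OO$ with $1+\mm\subset F^{*p}$.
The argument in Case 1 of Proposition \ref{p:lift}, with $F$ in place of both $F_4$ and $F_5$,
allows us to take its residue characteristic different from $p$.
Then $\OO$ is independent of $u$, which has rank one and residue characteristic $p$.
Since $F^{*p}$ is open for both valuations, approximation gives $F^*=F^{*p}$, a contradiction.

As $\Gamma_L$ is torsion-free, any two commuting elements of it therefore generate a procyclic group, on which $\alpha$ vanishes.
By compactness, as in Proposition \ref{p:nil}, $\alpha$ is inflated from $B_0(H)$ for some finite quotient $H$ of $\Gamma_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}\textup{(ii)}]
Take $H$ and $\rho_0$ from Lemma \ref{l:wild}, and put $X=\SL_n/H$.
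Lift each element of $B_0(H)$ to $H^2(H,\mu_q)$, for a large power $q$ of $p$.
Over a large enough number field $k$ these lifts are unramified, and $\Gamma_k$ acts trivially on the Picard lattice of $X^c_{\bar k}$.
Then the lifts make up all of $B$, and we identify $B$ with $B_0(H)$.

Let $w$ be a place above $p$.
If $k_w$ has large enough degree and contains enough $p$-power roots of unity,
then every functional on $B_0(H)$ has the form $b\mapsto\inv_wb(\xi)$ for some $\xi\colon\Gamma_{k_w}\to H$.
This is \cite[Proposition 3.3]{LW}, a consequence of Demushkin's presentation of the maximal pro-$p$ quotient of $\Gamma_{k_w}$.
So, after enlarging $k$, there is $x_w\in X(k_w)$ with
$$\inv_wb(x_w)=\omega(\rho_0^*b)\quad\text{for all }b\in B.$$
Put $x_v=x^0$ for $v\neq w$.
By Lemma \ref{l:wild}(b), $x_S\notin X(k_S)^{\Br}$ whenever $S\supset\Sigma_0\cup\{w\}$.

Let $Y\to U$ be a torsor under a finite nilpotent $k$-group $N$ of class at most $2$, and let $\beta\in B(N)$.
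Up to a constant, $\beta(Y)$ is an element $b\in B$.
Since $\SL_n(L)$ is Zariski dense, there is $z\in U(L)$ with $\xi(z)=\rho_0$.
Then $\rho_0^*b=\beta([Y](z))$, and $\omega$ kills this class by Lemma \ref{l:wild}(a).
So $(x_v)$ is orthogonal to $\beta(Y)$, and the same is true of its translates under $\SL_n(k_S)$.
Lemma \ref{l:easy} completes the proof.
\end{proof}

\end{document}
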